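\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\kf}{\mathfrak{k}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\HC}{\mathcal{HC}}
\newcommand{\SAF}{\mathcal{SAF}}
\newcommand{\Gl}{\mathrm{Gl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

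\title[Globalizations and the maximum principle]
{Smooth globalizations of Harish-Chandra modules via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Consider a linear real reductive group $G$, its Lie algebra $\gf$, and a maximal
compact subgroup $K$. A {\it Harish-Chandra module} is a $(\gf,K)$-module $V$ which
is finitely generated and contains each $K$-type finitely often. A continuous
representation of $G$ {\it globalizes} $V$ if its module of $K$-finite vectors is $V$.
A norm on $V$ is {\it $G$-continuous} if the completion of $V$ in this norm is a
Banach representation which globalizes $V$.

The theorem of Casselman and Wallach (\cite{Cas}, \cite{W0}, \cite{W2}, Ch.~11) says
that all Banach globalizations of $V$ have the same smooth vectors. Bernstein and
Kr\"otz \cite{BK} cast it as an inequality between norms. For a norm $q$ on $V$ let
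$q_k$ be its $k$-th Sobolev norm, so that $q_k(v)^2$ is the sum of $q(uv)^2$ over a
basis of the elements $u\in\U(\gf)$ of order at most $k$. Put $\Lambda=1-\Delta_\kf$,
where $\Delta_\kf$ is the Laplace element of $K$.

\begin{thm}\label{th=norms}
Let $p$ and $q$ be $G$-continuous norms on a Harish-Chandra module $V$. Then there are
$s\in\N$ and $C>0$ with
$$p(v)\leq C\,q(\Lambda^s v)\qquad (v\in V)\,.$$
In particular $p$ and $q$ are Sobolev-equivalent: each is dominated by a Sobolev norm of
the other.
\end{thm}

To state the categorical version, write $\HC$ for the category of Harish-Chandra modules.
Write $\SAF$ for the category of their smooth Fr\'echet globalizations of moderate growth,
the morphisms being the continuous $G$-maps.

\begin{thm}\label{th=cat}
Passage to $K$-finite vectors is an equivalence of categories $\SAF\to\HC$.
\end{thm}

The earlier proofs treat principal series first and reach an arbitrary module through the
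Langlands classification. The original argument relies on asymptotic expansions of matrix
coefficients and on intertwining operators; see \cite{W3} for a guide. In \cite{BK} the
theorem is shown to be equivalent to lower bounds for matrix coefficients which are
polynomial in the $K$-type, and such bounds are proved for the minimal principal series.
The general case then requires extensions, tensor products, induction, holomorphic
deformation, and a separate treatment of the discrete series. The recent quantitative
results of \cite{BGKKS} and \cite{GK} take the theorem as known.

In this article the lower bounds are proved for an arbitrary module directly, and none of
these reductions is needed. For a suitable Hilbert globalization $(\pi,\Hc)$ of $V$ and
$v\in V$ we study the function
$$F(g)=\la \Lambda^{-s}\pi(g)v,\pi(g)v\ra$$
on the symmetric space $K\backslash G$. Given $A>0$, we show that for a suitable $s$ its
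Laplacian satisfies
\begin{equation}\label{eq=idea}
\Delta F(g)\geq A\,F(g)-C\,\|P\pi(g)v\|^2\,,
\end{equation}
where $P$ projects onto finitely many $K$-types, and neither $P$ nor $C$ depends on $v$.
On the other hand $F(g)\leq\|\pi(g)v\|^2$, so the growth of $F$ is bounded independently of
$s$. For large $A$ the maximum principle therefore bounds $F(\mathbf 1)$ in terms of the
matrix coefficients $P\pi(g)v$. These are the same in all globalizations, and
Theorem~\ref{th=norms} follows.

Section~\ref{sec=basic} fixes the notation. Section~\ref{sec=alg} contains the algebraic
reason for (\ref{eq=idea}): if a nilpotent matrix commutes with its transpose, then its
antisymmetric part is nilpotent. The Nullstellensatz turns this into an identity of
operators on $V$. The Hilbert globalization is constructed in Section~\ref{sec=hilb}. In
Section~\ref{sec=lower} we derive (\ref{eq=idea}) from Taylor's formula for $x^{-s}$ and
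prove Theorem~\ref{th=norms}. Up to that point no parabolic subgroup occurs and nothing is
used about irreducible modules. Theorem~\ref{th=cat} is deduced in Section~\ref{sec=appl}.
There, as in the earlier proofs, Casselman's subrepresentation theorem is quoted for the
existence of some globalization.

Several ideas are borrowed. The strategy of proving the theorem through lower bounds is
that of \cite{BK}. The quotient construction in Proposition~\ref{p=adapted} is an
$L^2$-version of the minimal globalization of \cite{BK}, Sect.~6, and is dual to the
weighted $L^2$-norms of \cite{BK}, Sect.~5, and \cite{W3}, Sect.~4.3. The principle that
vectors of large $K$-type are governed by the nilpotent cone comes from \cite{KV} and
\cite{Ho}; see also \cite{NV}. The role of matrices which commute with their transpose is
familiar from \cite{KN}. Averaging inequalities for negative powers of a norm are a
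standard tool in homogeneous dynamics \cite{EMM}, where the exponent is small and the
inequality goes the other way. No result of these papers is used in the proofs. What is
new, to our knowledge, is the inequality (\ref{eq=idea}) and its use for globalizations.
We do not address the explicit exponents or the holomorphic dependence on parameters which
are also obtained in \cite{BK}.

\section{Basic representation theory: growth and $K$-types}\label{sec=basic}

The material of this section is classical. The letter $C$ denotes positive constants which
may change from one occurrence to the next.

\subsection{The group}

As in \cite{W1}, Sect.~2.1, we realize $G$ as an open subgroup of a real algebraic subgroup
of $\Gl(n,\R)$ which is stable under transposition, in such a way that
$K=G\cap \mathrm O(n)$. Then $\gf=\kf\oplus\pf$, where $\kf$ consists of the antisymmetric
and $\pf$ of the symmetric matrices in $\gf$. The group $G=K\exp\pf$ is unimodular.

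Choose bases $Y_1,\ldots,Y_l$ of $\kf$ and $X_1,\ldots,X_m$ of $\pf$ which are orthonormal
for $\tr(XY^t)$. Let $\U(\gf)$ be the enveloping algebra of $\gf_\C$ and $\U_d(\gf)$ the
subspace of elements of order at most $d$. Set
$$\Lambda:=1-\sum_i Y_i^2\,,\qquad \Omega:=\sum_j X_j^2-\sum_i Y_i^2\,.$$
The element $\Lambda$ is $\Ad(K)$-invariant and the Casimir element $\Omega$ is
$\Ad(G)$-invariant.

We measure the size of $g\in G$ by
$$|g|:=\tr(gg^t)+\tr\big((gg^t)^{-1}\big)\geq 1\,.$$
This function is proper, submultiplicative, $K$-biinvariant and invariant under inversion.
Recall from \cite{W1}, 2.A.2, that $|g|^{-N}$ is integrable for large $N$, and that every
Banach representation $\pi$ of $G$ satisfies
\begin{equation}\label{eq=growth}
\|\pi(g)\|\leq C|g|^{N}\qquad(g\in G)
\end{equation}
for some $N$.

The symmetric matrix $X_j$ has its eigenvalues in $[-1,1]$. Hence
$\varphi(t)=|\exp(tX_j)g|$ is a positive linear combination of exponentials $e^{at}$ with
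$-2\leq a\leq 2$, and so is $\varphi(t)=|g\exp(tX_j)|$. In both cases
$|\varphi'|\leq2\varphi$ and $|\varphi''|\leq 4\varphi$. Thus for each $N\in\Z$ there is a
constant $c_N$, independent of $g$ and $j$, with
\begin{equation}\label{eq=weight}
|(\varphi^N)'|\leq c_N\varphi^N\,,\qquad |(\varphi^N)''|\leq c_N\varphi^N\,.
\end{equation}

\subsection{Globalizations}

On an irreducible representation of $K$ the element $\Lambda$ acts by a scalar $\geq 1$.
For $r\geq1$ this scalar is at most $r^2$ for only finitely many $K$-types. We write $P_r$
for the sum of the corresponding isotypic projections; it is given by integration against a
continuous function on $K$. For a Harish-Chandra module $V$ we put
$$V(r):=P_rV\,.$$
This is the sum of the eigenspaces of $\Lambda$ with eigenvalue at most $r^2$. It is finite
dimensional and stable under the $\Ad(K)$-invariant elements of $\U(\gf)$. We always denote
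by $r_0$ a number with $V=\U(\gf)V(r_0)$.

All representations $(\pi,E)$ of $G$ are continuous representations on Fr\'echet spaces.
The smooth vectors $E^\infty$ are dense in $E$, and form such a representation in their own
topology. By the Peter--Weyl theorem the $K$-finite vectors are dense in any representation,
and the $P_r$ separate its points. If every $P_rE$ is finite dimensional, then
$P_rE=P_rE^\infty$ by density, so the $K$-finite vectors are smooth. In particular, if $E$
globalizes $V$, then $P_rE=V(r)$ and $V$ is dense in $E^\infty$.

The next lemma goes back to Harish-Chandra \cite{HC}.

\begin{lem}\label{l=analytic}
Let $(\pi,E)$ be a globalization of a Harish-Chandra module $V$.
\begin{enumerate}
\item The closure in $E$ of a submodule $U\subset V$ is $G$-invariant and globalizes $U$.
\item For $v\in V$ and $g\in G$ the vector $P_r\pi(g)v\in V(r)$ is independent of the
globalization.
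\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $v\in U$, and let $\eta$ be a continuous functional on $E$ which vanishes on $U$.
The element $\sum X_j^2+\sum Y_i^2$ preserves each $V(r)$, so a non-zero polynomial in it
annihilates $v$. Therefore $g\mapsto\eta(\pi(g)v)$ solves an elliptic equation with
analytic coefficients and is analytic. Its derivatives at a point $k\in K$ are the numbers
$\eta(\pi(k)uv)$ with $u\in\U(\gf)$, and they all vanish. As $K$ meets every component of
$G$, the function is zero. By Hahn--Banach $\pi(G)U\subset\overline U$. Finally
$P_r\overline U=U(r)$, because $U(r)$ is finite dimensional.

(ii) Given two globalizations $(\pi_1,E_1)$ and $(\pi_2,E_2)$, apply (i) to the diagonal of
$V\oplus V\subset E_1\oplus E_2$. The pair $(P_r\pi_1(g)v,P_r\pi_2(g)v)$ is $K$-finite and
lies in the closure of the diagonal. Hence it lies in the diagonal.
\end{proof}

\section{Harish-Chandra modules I: an algebraic identity}\label{sec=alg}

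The commutators
$$Z_j:=[\Lambda,X_j]\in\U_2(\gf)\qquad(1\leq j\leq m)$$
record how far $\pf$ moves the eigenvalues of $\Lambda$. We need two facts about them.

\begin{lem}\label{l=alg}
Let $V$ be a Harish-Chandra module.
\begin{enumerate}
\item The element $\sum_j X_jZ_j$ lies in $\U_2(\gf)$.
\item There are $d\geq1$, $u_0\in\U_{2d-1}(\gf)$ and $u_1,\ldots,u_m\in\U_{2d-2}(\gf)$
with
$$\Lambda^dv=\sum_{j=1}^m u_jZ_jv+u_0v\qquad(v\in V)\,.$$
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $\sum X_j^2$ is $\Ad(K)$-invariant, it commutes with $\Lambda$. Hence
$$0=\sum_j(Z_jX_j+X_jZ_j)=2\sum_jX_jZ_j+\sum_j[Z_j,X_j]\,,$$
and the last sum has order at most two.

(ii) We may assume that $V\neq0$. By means of the form $\tr(xy)$ we identify
$\operatorname{gr}\U(\gf)=S(\gf_\C)$ with the algebra of polynomial functions on
$\gf_\C\subset M_n(\C)$. Thus $u\in\U_d(\gf)$ has a symbol $\sigma_d(u)$, a homogeneous
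polynomial of degree $d$ which is zero if and only if $u\in\U_{d-1}(\gf)$. Write
$x=x_\kf+x_\pf$ for $x\in\gf_\C$. From $x_\kf=-\sum_i\tr(Y_ix)Y_i$ we get
\begin{align*}
\sigma_2(\Lambda)(x)&=-\sum_i\tr(Y_ix)^2=\tr(x_\kf^2)\,,\\
\sigma_2(Z_j)(x)&=-2\sum_i\tr(Y_ix)\tr([Y_i,X_j]x)=2\tr\big(X_j[x_\pf,x_\kf]\big)\,.
\end{align*}

For $1\leq\nu\leq n$ let $z_\nu\in\U_\nu(\gf)$ be the symmetrization of the polynomial
$\tr(x^\nu)$. It is $\Ad(G)$-invariant, so it is central and preserves $V(r_0)$. Let
$f_\nu$ be its characteristic polynomial on $V(r_0)$, which is monic of degree
$e=\dim V(r_0)$. Then $f_\nu(z_\nu)\in\U_{\nu e}(\gf)$ annihilates $V(r_0)$, hence all of
$V$, and its symbol is $(\tr x^\nu)^e$.

Suppose that $x\in\gf_\C$ is a common zero of the $\sigma_2(Z_j)$ and the $(\tr x^\nu)^e$.
Then $x$ is a nilpotent matrix, and the element $[x_\pf,x_\kf]$ of $\pf_\C$ is zero. So $x$
commutes with the nilpotent matrix $x^t=x_\pf-x_\kf$. It follows that $2x_\kf=x-x^t$ is
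nilpotent, whence $\sigma_2(\Lambda)(x)=0$.

Hilbert's Nullstellensatz now gives $d\geq 1$ and polynomials $a_j$, $b_\nu$ with
$$\sigma_2(\Lambda)^d=\sum_ja_j\,\sigma_2(Z_j)+\sum_\nu b_\nu\,(\tr x^\nu)^e\,.$$
We may take $a_j$ and $b_\nu$ homogeneous of degrees $2d-2$ and $2d-\nu e$, with $b_\nu=0$
if $2d<\nu e$. Let $u_j$ and $w_\nu$ be their symmetrizations. Then
$$u_0:=\Lambda^d-\sum_ju_jZ_j-\sum_\nu w_\nu f_\nu(z_\nu)\in\U_{2d}(\gf)$$
has $\sigma_{2d}(u_0)=0$, and the last sum acts by zero on $V$.
\end{proof}

\section{Harish-Chandra modules II: adapted Hilbert norms}\label{sec=hilb}

In an irreducible unitary representation the $X_j$ are skew-symmetric and $\Omega$ is a
scalar. We shall work with Hilbert globalizations in which this remains true up to bounded
errors.

\subsection{Definition and existence}

Hermitian forms are linear in the first variable, and $Q(v)$ stands for $Q(v,v)$. For a
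Hermitian form $Q$ on a $\gf$-module define the Hermitian forms
$$\partial_jQ(v,w):=Q(X_jv,w)+Q(v,X_jw)\,,\qquad DQ:=\sum_j\partial_j^2Q\,.$$
Explicitly,
\begin{equation}\label{eq=D}
DQ(v)=2\sum_jQ(X_jv)+2\operatorname{Re}\sum_jQ(X_j^2v,v)\,.
\end{equation}
The right hand side is independent of the orthonormal basis of $\pf$. Hence $DQ$ is
$K$-invariant if $Q$ is a $K$-invariant form on a $(\gf,K)$-module. If $Q$ is a bounded
form on a Hilbert representation $(\pi,\Hc)$, then
\begin{equation}\label{eq=deriv}
\partial_j^kQ(v)=\frac{d^k}{dt^k}\Big|_{t=0}Q\big(\pi(\exp tX_j)v\big)
\qquad(v\in\Hc^\infty)\,.
\end{equation}

\begin{dfn}
Let $\Hc$ be a Hilbert globalization of $V$ with inner product $Q_0=\la\cdot,\cdot\ra$ and
norm $\|\cdot\|$. We call $\Hc$ {\it adapted} if $K$ acts unitarily and there is a constant
$C_0$ such that
$$|\partial_jQ_0(v)|\leq C_0\|v\|^2\,,\qquad|DQ_0(v)|\leq C_0\|v\|^2\,,\qquad
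\|\Omega v\|\leq C_0\|v\|$$
for all $v\in V$ and all $j$.
\end{dfn}

By polarization the first condition gives
\begin{equation}\label{eq=skew}
|\la X_jv,w\ra+\la v,X_jw\ra|\leq C_0\|v\|\,\|w\|\qquad(v,w\in V)\,.
\end{equation}

\begin{prop}\label{p=adapted}
For every $G$-continuous norm $p$ on a Harish-Chandra module $V$ there is an adapted
globalization of $V$ whose norm satisfies $p(v)\leq C\|v\|$ for $v\in V$.
\end{prop}

\begin{proof}
Let $(\pi,E)$ be the completion of $(V,p)$.

{\it Step 1: a Hilbert globalization inside $E$.} Fix an inner product on $V(r_0)$. Let $L$
be the Hilbert space of functions $f:G\to V(r_0)$ which are square integrable for
$|g|^Ndg$. It is a representation of $G$ under left translation. If $N$ is large, then by
(\ref{eq=growth}) and Cauchy--Schwarz
$$S:L\to E\,,\qquad Sf:=\int_G\pi(g)f(g)\,dg$$
is a bounded $G$-map. Give $\Hc:=S(L)\simeq L/\ker S$ the quotient norm $\|\cdot\|_0$. Then
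$\Hc$ is a Hilbert representation and $p\leq C\|\cdot\|_0$ on $\Hc$.

The closure of $\Hc$ in $E$ contains $V(r_0)$, as one sees with a Dirac sequence. Being
closed and $G$-invariant, it contains $\U(\gf)V(r_0)=V$. So $\Hc$ is dense in $E$. The
subspace $P_r\Hc$ of $\Hc$ is therefore dense in the finite dimensional space $V(r)$, and
thus equal to it. Hence $\Hc$ globalizes $V$.

{\it Step 2: $\Omega$ is bounded.} Let $v=Sf\in V$. The operator $\Omega P_r$ is bounded on
$E$, and on $E^\infty$ the element $\Omega$ commutes with $\pi(G)$ and $P_r$. Therefore
$$P_rS(\Omega\circ f)=\int_G\Omega P_r\pi(g)f(g)\,dg=\Omega P_rv=P_r\Omega v$$
for all $r$, so that $\Omega v=S(\Omega\circ f)$. Since $f\mapsto\Omega\circ f$ is bounded
on $L$, we obtain $\|\Omega v\|_0\leq C\|v\|_0$.

{\it Step 3: averaging.} For $M\in\N$ large,
$$\|v\|^2:=\int_G\|\pi(g)v\|_0^2\,|g|^{-M}\,dg$$
defines a $K$-invariant Hilbert norm on $\Hc$. It is equivalent to $\|\cdot\|_0$, by
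(\ref{eq=growth}) applied to $g$ and $g^{-1}$. So it dominates $p$, and $\Omega$ remains
bounded. We have
$$\|\pi(\exp tX_j)v\|^2=\int_G\|\pi(g)v\|_0^2\,|g\exp(-tX_j)|^{-M}\,dg\,.$$
By (\ref{eq=weight}) we may differentiate twice under the integral, and both derivatives at
$t=0$ are at most $c_{-M}\|v\|^2$ in absolute value. In view of (\ref{eq=deriv}), the space
$\Hc$ with the norm $\|\cdot\|$ is adapted.
\end{proof}

\subsection{The size of differential operators}

\begin{lem}\label{l=order}
Let $\Hc$ be an adapted globalization of $V$.
\begin{enumerate}
\item There is $c>0$ such that $\gf V(r)\subset V(r+c)$ for all $r\geq1$.
\item For each $u\in\U_d(\gf)$ there is $C>0$ such that $\|uv\|\leq Cr^d\|v\|$ for all
$r\geq1$ and $v\in V(r)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) In a unitary $K$-module one has $\la\Lambda w,w\ra=\|w\|^2+\sum_i\|Y_iw\|^2$. On the
unitary $K$-module $\gf_\C\otimes V(r)$ the element $Y_i$ acts by
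$1\otimes Y_i+\ad Y_i\otimes1$. If $c^2\geq\sum_i\|\ad Y_i\|^2$, the triangle inequality
gives $\la\Lambda w,w\ra^{1/2}\leq(r+c)\|w\|$ on this module. So the eigenvalues of
$\Lambda$ on it are at most $(r+c)^2$. The same holds on its image under the $K$-map
$X\otimes v\mapsto Xv$.

(ii) By (i) and induction it is enough to treat $u=Y_i$ and $u=X_j$. First,
$\|Y_iv\|^2\leq\la\Lambda v,v\ra\leq r^2\|v\|^2$. Next put
$a:=(\sum_j\|X_jv\|^2)^{1/2}$. From (\ref{eq=skew}) and $\sum X_j^2=\Omega+\Lambda-1$ we get
$$a^2\leq|\la(\Omega+\Lambda-1)v,v\ra|+C_0\sum_j\|X_jv\|\,\|v\|
\leq Cr^2\|v\|^2+Ca\|v\|\,.$$
Hence $a\leq Cr\|v\|$.
\end{proof}

\section{Lower bounds from the maximum principle}\label{sec=lower}

Let $(\pi,\Hc)$ be an adapted globalization of a Harish-Chandra module $V$. For $s\in\N$
the operator $\Lambda^{-s}$ on $V$ extends to a positive contraction of $\Hc$ which commutes
with $K$. We set
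$$Q_s(v,w):=\la\Lambda^{-s}v,w\ra\qquad(v,w\in\Hc)\,.$$

\subsection{A differential inequality}

Here is the precise form of (\ref{eq=idea}).

\begin{prop}\label{p=sub}
For every $A>0$ there are $s\in\N$, $r\geq1$ and $C>0$ such that
\begin{equation}\label{eq=sub}
DQ_s(v)\geq A\,Q_s(v)-C\|P_rv\|^2\qquad(v\in\Hc^\infty)\,.
\end{equation}
\end{prop}

\begin{proof}
The three Hermitian forms in (\ref{eq=sub}) are continuous on $\Hc^\infty$, where $V$ is
dense. They are $K$-invariant, so distinct eigenspaces of $\Lambda$ in $V$ are orthogonal
for each of them. We may therefore assume that $v\in V$, $\|v\|=1$ and
$\Lambda v=\lambda v$. Then $v\in V(\sqrt\lambda)$. The vectors $X_jv$ and
\begin{equation}\label{eq=Z}
Z_jv=(\Lambda-\lambda)X_jv
\end{equation}
lie in $V(\sqrt\lambda+c)$.

We begin with two estimates which do not involve $s$. By (\ref{eq=skew}),
Lemma~\ref{l=alg}(i) and Lemma~\ref{l=order},
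\begin{equation}\label{eq=first}
\Big|\sum_j\la Z_jv,X_jv\ra\Big|\leq\Big\|\sum_jX_jZ_jv\Big\|+C_0\sum_j\|Z_jv\|
\leq C_1\lambda\,.
\end{equation}
By Lemma~\ref{l=alg}(ii) and Lemma~\ref{l=order},
$$\lambda^d\leq C\lambda^{d-1}\sum_j\|Z_jv\|+C\lambda^{d-1/2}\,.$$
So there are $\delta>0$ and $\lambda_0$ such that
\begin{equation}\label{eq=second}
\sum_j\|Z_jv\|^2\geq\delta\lambda^2\qquad\text{if }\lambda\geq\lambda_0\,.
\end{equation}
The constants $C_1$, $\delta$ and $\lambda_0$ are independent of $v$ and $\lambda$. Choose
first $s$ and then $r\geq1$ so large that
$$\tfrac12\delta s^2-2C_1s-C_0\geq A\,,\qquad r^2\geq\lambda_0\,,\qquad
(1+c/r)^{2s+4}\leq2\,.$$

Suppose that $\lambda>r^2$. Since $Q_s(w,v)=\lambda^{-s}\la w,v\ra$ for all $w$, formula
(\ref{eq=D}) gives
\begin{equation}\label{eq=compare}
\lambda^sDQ_s(v)=DQ_0(v)+2\sum_j\big\la\big((\Lambda/\lambda)^{-s}-1\big)X_jv,X_jv\big\ra\,.
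\end{equation}
The eigenvalues of $\Lambda/\lambda$ on $V(\sqrt\lambda+c)$ lie in the interval
$0<x\leq(1+c/r)^2$. On this interval the second derivative $s(s+1)x^{-s-2}$ of $x^{-s}$ is
at least $s^2/2$, and Taylor's formula at $x=1$ yields
$$x^{-s}-1\geq-s(x-1)+\tfrac14s^2(x-1)^2\,.$$
Insert this into (\ref{eq=compare}) and use (\ref{eq=Z}), (\ref{eq=first}) and
(\ref{eq=second}):
\begin{align*}
\lambda^sDQ_s(v)&\geq DQ_0(v)-\frac{2s}{\lambda}\sum_j\la Z_jv,X_jv\ra
+\frac{s^2}{2\lambda^2}\sum_j\|Z_jv\|^2\\
&\geq-C_0-2C_1s+\tfrac12\delta s^2\geq A\,.
\end{align*}
As $Q_s(v)=\lambda^{-s}$, this proves (\ref{eq=sub}) for $\lambda>r^2$.

If $\lambda\leq r^2$, then $v=P_rv$ lies in the finite dimensional space $V(r)$. The form
$DQ_s-AQ_s$ is bounded there, so (\ref{eq=sub}) holds for a suitable $C$.
\end{proof}

\subsection{The lower bound}

\begin{thm}\label{th=lower}
For every $N\in\N$ there are $s\in\N$, $r\geq1$ and $C>0$ such that
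$$Q_s(v)\leq C\sup_{g\in G}\frac{\|P_r\pi(g)v\|^2}{|g|^N}\qquad(v\in V)\,.$$
\end{thm}

\begin{proof}
The assertion gets stronger as $N$ increases. By (\ref{eq=growth}) we may thus assume that
$\|\pi(g)\|^2\leq C|g|^{N-1}$. Take $s$ and $r$ from Proposition~\ref{p=sub} for
$A:=mc_N+1$, with $c_N$ as in (\ref{eq=weight}).

Let $v\in V$. The non-negative continuous function
$$\Phi(g):=|g|^{-N}Q_s(\pi(g)v)$$
is at most $C|g|^{-1}\|v\|^2$. So it vanishes at infinity and attains its maximum at some
$g_0\in G$. Put $w:=\pi(g_0)v\in\Hc^\infty$. Maximality implies that
$$Q_s\big(\pi(\exp tX_j)w\big)\leq\frac{|\exp(tX_j)g_0|^N}{|g_0|^N}\,Q_s(w)
\qquad(t\in\R)\,,$$
with equality at $t=0$. Compare the second derivatives at $t=0$ and sum over $j$. By
(\ref{eq=deriv}) and (\ref{eq=weight}) the result is
$$DQ_s(w)\leq mc_N\,Q_s(w)=(A-1)\,Q_s(w)\,.$$
Together with (\ref{eq=sub}) this gives $Q_s(w)\leq C\|P_rw\|^2$. Consequently
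\begin{equation}\label{eq=point}
|\mathbf 1|^{-N}Q_s(v)=\Phi(\mathbf 1)\leq\Phi(g_0)\leq
C\,\frac{\|P_r\pi(g_0)v\|^2}{|g_0|^N}\,,
\end{equation}
with $C$ independent of $v$.
\end{proof}

\subsection{Proof of Theorem \ref{th=norms}}

By Proposition~\ref{p=adapted} there is an adapted globalization $(\pi,\Hc)$ of $V$ with
$p\leq C\|\cdot\|$ on $V$. Let $\pi_q$ be the representation on the completion of $(V,q)$.
Choose $N$ with $\|\pi_q(g)\|^2\leq C|g|^N$, and take $s$ and $r$ from
Theorem~\ref{th=lower} for this $N$.

For $v\in V$ we have $P_r\pi(g)v=P_r\pi_q(g)v$ by Lemma~\ref{l=analytic}(ii). The norms
$\|\cdot\|$ and $q$ are equivalent on the finite dimensional space $V(r)$, and $P_r$ is
bounded for $q$. Hence
$$\|P_r\pi(g)v\|^2\leq C\,q(\pi_q(g)v)^2\leq C|g|^Nq(v)^2\,.$$
Theorem~\ref{th=lower} now shows that $Q_s(v)\leq Cq(v)^2$ for all $v\in V$. Applied to
$\Lambda^sv$, this gives
$$p(v)^2\leq C\|v\|^2\leq C\la v,\Lambda^sv\ra=C\,Q_s(\Lambda^sv)\leq C\,q(\Lambda^sv)^2\,.$$
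Since $\Lambda^s\in\U_{2s}(\gf)$, it follows that $p\leq Cq_{2s}$. The roles of $p$ and $q$
can be exchanged, and the theorem is proved. \qed

\subsection{Discussion}

\begin{rem}
Let $v\in V$ be a unit vector with $\Lambda v=\lambda v$. Then (\ref{eq=point}) and
$\|\pi(g_0)\|^2\leq C|g_0|^{N-1}$ show that
$$|g_0|\leq C\lambda^s\qquad\text{and}\qquad\|P_r\pi(g_0)v\|\geq C^{-1}\lambda^{-s/2}\,.$$
This is a pointwise lower bound of the kind considered in \cite{BK}, Sect.~7.
\end{rem}

\begin{rem}
The matrix realization entered only through the Lie algebra and the function $|g|$. The
proof of Theorem~\ref{th=norms} therefore applies without change to any finite cover of a
closed subgroup of $\Gl(n,\R)$ which is stable under transposition and has finitely many
components. This includes the non-linear groups of \cite{W2}.
\end{rem}

\section{Applications: smooth Fr\'echet globalizations}\label{sec=appl}

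A representation $(\pi,E)$ is {\it smooth} if $E=E^\infty$ as topological vector spaces; in
this case $\U(\gf)$ acts by continuous operators. It has {\it moderate growth} if for each
continuous semi-norm $p$ there are a continuous semi-norm $p'$ and $N\in\N$ with
$p(\pi(g)v)\leq|g|^Np'(v)$ for all $g$ and $v$.

Call a continuous semi-norm $p$ {\it moderate} if one can take $p'=p$. Finite sums of
moderate semi-norms are moderate. If $E$ has moderate growth, then the moderate semi-norms
define its topology. Indeed, with $p$, $p'$ and $N$ as above, the semi-norm
$\sup_g|g|^{-N}p(\pi(g)v)$ is moderate and lies between $|\mathbf 1|^{-N}p$ and $p'$.

Suppose that $E$ globalizes $V$ and that a moderate semi-norm $p$ restricts to a norm on
$V$. Then this norm is $G$-continuous. For the Hausdorff completion $E_p$ of $(E,p)$ is a
Banach representation in which $V$ is dense, and so $P_rE_p=V(r)$ for all $r$.

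\subsection{Proof of Theorem \ref{th=cat}}

We use the following consequence of Casselman's subrepresentation theorem (\cite{W1},
Cor.~4.2.4): {\it every Harish-Chandra module has at least one Hilbert globalization.} The
smooth vectors of such a globalization have moderate growth, by (\ref{eq=growth}) applied
to it and to the adjoint representation. So the functor is essentially surjective. It is
faithful because $K$-finite vectors are dense.

It remains to show that it is full. Let $(\pi,E)$ and $(\pi',E')$ be objects of $\SAF$ with
Harish-Chandra modules $V$ and $V'$, and let $T:V\to V'$ be a $(\gf,K)$-map.

We first find a moderate semi-norm $q$ on $E$ which is a norm on $V$. By the result just
quoted and Proposition~\ref{p=adapted}, the module $V$ has an adapted globalization. Take
$s$ and $r$ from Theorem~\ref{th=lower} for $N=1$, and choose a moderate $q$ which is a norm
on the finite dimensional space $V(r)$. Let $v\in V$ with $q(v)=0$. Then
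$q(P_r\pi(g)v)=0$, and hence $P_r\pi(g)v=0$, for all $g\in G$. Lemma~\ref{l=analytic}(ii)
and Theorem~\ref{th=lower} give $Q_s(v)=0$, that is, $v=0$.

Let $\Gamma$ be the closure of the graph of $T$ in $E\oplus E'$. By
Lemma~\ref{l=analytic}(i) it is $G$-invariant and globalizes the graph, which we identify
with $V$. If $p$ is a moderate semi-norm on $E'$, then $(x,y)\mapsto q(x)+p(y)$ is a moderate
semi-norm on $\Gamma$. Thus $q(v)+p(Tv)$ and $q(v)$ are both $G$-continuous norms on $V$,
and Theorem~\ref{th=norms} gives $k\in\N$ and $C>0$ with
$$p(Tv)\leq C\,q(\Lambda^kv)\qquad(v\in V)\,.$$
The right hand side is a continuous semi-norm on $E$. So $T$ extends to a continuous linear
map $E\to E'$. The graph of the extension is $\Gamma$, and therefore the extension commutes
with $G$. \qed

\subsection{The Schwartz algebra}

By Theorem~\ref{th=cat} a Harish-Chandra module $V$ has a globalization $(\pi,V^\infty)$ in
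$\SAF$, which is unique up to a unique isomorphism inducing the identity on $V$. Let
$\Sc(G)$ be the space of smooth functions on $G$ all of whose two-sided derivatives are
integrable against every power of $|g|$.

\begin{cor}
The vectors $\pi(f)v$ with $f\in\Sc(G)$ and $v\in V$ span $V^\infty$.
\end{cor}

\begin{proof}
Under left translation in the first factor, $\Sc(G)\otimes V(r_0)$ is a smooth
representation of moderate growth, and $f\otimes v\mapsto\pi(f)v$ is a continuous $G$-map
from it to $V^\infty$. Give the image $E$ the quotient topology. Then $E$ is smooth and of
moderate growth, and it globalizes $V$ by the argument of Step~1 in the proof of
Proposition~\ref{p=adapted}. The inclusion $E\to V^\infty$ is a morphism in $\SAF$ which
induces the identity on $V$. By Theorem~\ref{th=cat} it is an isomorphism.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGKKS} J.~Bernstein, P.~Ganguly, B.~Kr\"otz, J.~Kuit and E.~Sayag,
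{\it Sobolev gap of Harish-Chandra modules}, arXiv:2510.09370.

\bibitem{BK} J.~Bernstein and B.~Kr\"otz, {\it Smooth Fr\'echet globalizations of
Harish-Chandra modules}, Israel J. Math. {\bf 199} (2014), 45--111; arXiv:0812.1684.

\bibitem{Cas} W.~Casselman, {\it Canonical extensions of Harish-Chandra modules to
representations of $G$}, Canad. J. Math. {\bf 41} (1989), 385--438.

\bibitem{EMM} A.~Eskin, G.~Margulis and S.~Mozes, {\it Upper bounds and asymptotics in a
quantitative version of the Oppenheim conjecture}, Ann. of Math. {\bf 147} (1998), 93--141.

\bibitem{GK} H.~Gimperlein and B.~Kr\"otz, {\it Lower bounds for matrix coefficients on a
real reductive group with applications}, arXiv:2612.18202.

\bibitem{HC} Harish-Chandra, {\it Representations of a semisimple Lie group on a Banach
space.~I}, Trans. Amer. Math. Soc. {\bf 75} (1953), 185--243.

\bibitem{Ho} R.~Howe, {\it Wave front sets of representations of Lie groups}, in:
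Automorphic Forms, Representation Theory and Arithmetic (Bombay, 1979), Tata Inst.
Fundamental Res., 1981, 117--140.

\bibitem{KV} M.~Kashiwara and M.~Vergne, {\it $K$-types and singular spectrum}, Lecture
Notes in Math. {\bf 728}, Springer, 1979, 177--200.

\bibitem{KN} G.~Kempf and L.~Ness, {\it The length of vectors in representation spaces},
Lecture Notes in Math. {\bf 732}, Springer, 1979, 233--243.

\bibitem{NV} P.~Nelson and A.~Venkatesh, {\it The orbit method and analysis of automorphic
forms}, Acta Math. {\bf 226} (2021), 1--209.

\bibitem{W0} N.~Wallach, {\it Asymptotic expansions of generalized matrix entries of
representations of real reductive groups}, Lecture Notes in Math. {\bf 1024}, Springer,
1983, 287--369.

\bibitem{W1} N.~Wallach, {\it Real Reductive Groups I}, Academic Press, 1988.

\bibitem{W2} N.~Wallach, {\it Real Reductive Groups II}, Academic Press, 1992.

\bibitem{W3} N.~Wallach, {\it Fr\'echet completions of moderate growth old and (somewhat)
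new results}, arXiv:1403.3658.

\end{thebibliography}

\end{document}
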